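\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ip}{\mathcal{I}_p}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}

\title{Multiplicity one and the visible factor\\ of the special $L$-value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_f$ be a newform quotient of $J_0(N)$ of analytic rank zero. Agashe
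related a certain factor of its special $L$-value to congruences with
eigenforms of positive analytic rank and, assuming the rank part of the Birch
and Swinnerton-Dyer conjecture, to the Shafarevich-Tate group and the component
groups of~$A_f$. We give a short proof of these theorems by localizing at a
maximal ideal~$\m$ of the Hecke algebra. The congruence comes from a dimension
count. The elements of the Shafarevich-Tate group come from the $\m$-torsion of
$J_0(N)(\Q)\otimes\Q/\Z$. At composite level the proof needs fewer hypotheses
than the original.
\end{abstract}

\section{Introduction}

Mazur's theory of visibility turns rational points on one abelian variety into
elements of the Shafarevich-Tate group of another. Following a suggestion of
Merel, Agashe~\cite{Aga10} isolated a factor of the special $L$-value of a
modular abelian variety whose prime divisors can be accounted for in this way.
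Our purpose is to simplify the proof of his result.

Let $J=J_0(N)$, and let $\T$ be the ring generated by all the Hecke operators
on~$J$. Let $f$ be a newform of weight~$2$ on $\Gamma_0(N)$ with
$L(f,1)\neq0$, with Atkin-Lehner eigenvalues~$w_p$ and annihilator
$I_f\subseteq\T$. Let $\pi:J\to A_f=J/I_fJ$ be the quotient map. The groups
$A_f(\Q)$ and $\Sha(A_f)$ are finite~\cite{KL89}. We write $c_p(A_f)$ for the
number of $\F_p$-points of the component group of $A_f$ at~$p$.

Let $H=H_1(J,\Z)$, let $K$ be the kernel of $\pi$ on~$H$, and let $H^\pm$,
$K^\pm$ be the eigenspaces of complex conjugation. Let $I_e$ be the annihilator
of the winding element $e\in H^+\otimes\Q$. The factor in question is the order
of the finite $\T$-module
\[
\Delta=\frac{H^+}{H^+[I_e]+K^+}.
\]

For a newform $g$, the \emph{rank conjecture} of Birch and Swinnerton-Dyer says
that the rank of $A_g(\Q)$ is the order of vanishing of $L(A_g,s)$ at $s=1$.
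The \emph{parity conjecture} says that the dimension of $A_g(\Q)\otimes\Q$ over
the coefficient field of $g$ has the parity of the order of vanishing of
$L(g,s)$. At prime level, the main result is the
following~\cite[Thm.~1.4]{Aga10}.

\begin{thm}\label{thm:prime}
Let $N$ be prime.

\noindent{\rm(i)} An odd prime $q$ divides $|\Delta|$ exactly when $f$ is
congruent, modulo a prime ideal over~$q$, to a normalized eigenform
$g\in S_2(\Gamma_0(N),\C)$ with $L(g,1)=0$.

\noindent{\rm(ii)} Assume the rank conjecture for the newforms of level $N$ and
positive analytic rank. If a prime $q\nmid N(N-1)$ divides $|\Delta|$, then
$q^2$ divides $|\Sha(A_f)|$.
\end{thm}

Now let $N$ be arbitrary. For a maximal ideal $\m$ of~$\T$, let $\rho_\m$ be the
associated semisimple two-dimensional Galois representation over~$\T/\m$.

\begin{thm}\label{thm:general}
Let $q\nmid 2N$ be a prime dividing $|\Delta|$. Suppose that
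\begin{itemize}
\item[\rm(a)] $\rho_\m$ is irreducible for every $\m$ containing $q$ and $I_f$;
\item[\rm(b)] $p\not\equiv-w_p\pmod q$ for every prime $p\,\|\,N$;
\item[\rm(c)] $A_g(\Q)$ is infinite for every newform $g$ of level dividing $N$
with $L(g,1)=0$.
\end{itemize}
Then $q$ divides $|\Sha(A_f)|\cdot\prod_{p\mid N}c_p(A_f)$. There are two
refinements, in which congruences are modulo a prime over $q$ and concern the
coefficients of index prime to~$Nq$.

\noindent{\rm(i)} Suppose that $f$ is congruent to no newform of level properly
dividing~$N$, and that $q\ne3$ if $4\mid N$. Then $q$ divides $|\Sha(A_f)|$. So
does $q^2$, under either the rank or the parity conjecture.

\noindent{\rm(ii)} If $f$ is congruent to a newform of level dividing $N/p$,
where $p\,\|\,N$ and $w_p=-1$, then $q$ divides $c_p(A_f)$.
\end{thm}

This contains Theorem~1.6 of~\cite{Aga10} and its detailed forms, Theorems~6.1
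and~6.7. (The irreducibility of $A_f[\m]$ assumed there implies~(a); see
Section~\ref{sec:facts}.) Our first assertion drops the hypotheses made there on
congruences with lower level and on the primes whose square divides~$N$. In
particular, condition~$(*)$ of that paper is not needed for this assertion, as
its author expected.

The proof in~\cite{Aga10} passes from $\Delta$ to an intersection of
subquotients of~$J$, and from there to a congruence module by extending the
results of~\cite{ARS12}. It then applies the visibility theorem of Dummigan,
Stein and Watkins~\cite[Thm.~6.1]{DSW03}, which rests on Bloch-Kato Selmer
groups and level lowering, and it compares two definitions of Tamagawa numbers.
We need none of these steps. Our main input is the multiplicity one theorem of
Mazur and Ribet, a form of which also underlies~\cite{ARS12}. The argument has
three parts.

In Section~\ref{sec:cong}, we find the support of $\Delta$ by asking when the
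map $t\mapsto te$ is injective at~$\m$. In Section~\ref{sec:vis}, we embed
$(J(\Q)\otimes\Q/\Z)[\m]$ in $\Sha(A_f^\vee)$ whenever $J[\m]$ has no non-zero
$\Q_p$-point for $p\mid N$. There are no local conditions to compare at these
primes, because the whole group $H^1(\Q_p,J[\m])$ is zero. In
Section~\ref{sec:comp}, we show that a non-zero $\Q_p$-point would survive in
the component group, and the theorems follow. Section~\ref{sec:facts} states
the results that we quote. An appendix, which is not used in the proofs, shows
why $|\Delta|$ is a factor of the special $L$-value.

Several ingredients come from earlier work. Multiplicity one is used to identify
the torsion of congruent elliptic curves in \cite{CM00} and~\cite{Aga09}.
Visibility at a single maximal ideal is due to Jetchev and Stein~\cite{JS07}.
Our treatment of the place $q$ is that of Agashe and Stein~\cite{AS02}, and the
use of the sign of the functional equation to get $q^2$ is from~\cite{Aga10}.
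Lemma~\ref{lem:V}(c) is a standard device (cf.~\cite[\S3.5]{MR04}), and
Lemma~\ref{lem:bad} is the argument known as Mazur's
principle~\cite[\S6]{Rib90}. The visibility criteria of
\cite{AS02,JS07,AB12,Fis16} all put a condition on the component groups of the
auxiliary variety of positive rank. We use none of these criteria, and no local
analysis of that variety is needed.

\section{Standard results on modular Jacobians}\label{sec:facts}

Let $S=S_2(\Gamma_0(N),\C)$. The pairings $(t,h)\mapsto a_1(th)$ and
$\langle\gamma,h\rangle=\int_\gamma2\pi i\,h(z)\,dz$ make each of $\T\otimes\C$,
$H^+\otimes\C$ and $H^-\otimes\C$ the dual of the $\T$-module~$S$. In particular
$H^+$ and $H^-$ are faithful. The winding element satisfies
$\langle e,h\rangle=L(h,1)$. A multiple of $e$ lies in $H^+[I_e]$ and generates
the simple module $(H^+/K^+)\otimes\Q$, which is why $\Delta$ is finite.

An \emph{eigenform} will mean a normalized eigenform $g\in S$ for all of~$\T$.
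Its annihilator is $I_g$, and its coefficient field is $F_g=(\T/I_g)\otimes\Q$.
The $I_g$ are the minimal primes of~$\T$. A maximal ideal $\m\supseteq I_f$
contains $I_g$ if and only if a Galois conjugate of $g$ is congruent to $f$
modulo a prime over~$\m$. The vanishing of $L(g,1)$ is invariant under
conjugation, since it says that $e$ is zero in the one-dimensional $F_g$-space
$(H^+/I_gH^+)\otimes\Q$.

Let $B_g$ be the identity component of $J[I_g]$, and put
\[
r_g=\dim_{F_g}B_g(\Q)\otimes\Q .
\]
If $g_0$ is the newform of level dividing $N$ attached to~$g$, then $B_g$ is
isogenous to a positive power of~$A_{g_0}$. Also $L(g,1)=0$ implies
$L(g_0,1)=0$, because the two Euler products differ only at primes dividing $N$
and the Euler factors of $g_0$ are finite at $s=1$. The dual of $\pi$ identifies
$A_f^\vee$ with~$B_f$.

For $\m\supseteq I_f$, the space $A_f[\m]$ has dimension at least two, and its
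Jordan-H\"older factors are among those of $\rho_\m$
(see~\cite[II.14]{Maz77}). So if $A_f[\m]$ is irreducible, then so is~$\rho_\m$.

\begin{fact}[Multiplicity one]\label{fact:mult}
Let $\m$ have odd residue characteristic~$q$.

\noindent{\rm(a)} If $q\nmid N$ and $\rho_\m$ is irreducible, then
$J[\m]\cong\rho_\m$ {\rm\cite[Thm.~5.2(b)]{Rib90}}.

\noindent{\rm(b)} If $N$ is prime, then $\dim_{\T/\m}J[\m]=2$, and $\rho_\m$ is
irreducible when $q\nmid N-1$ {\rm\cite[II.9.7, II.14.2, II.16.3]{Maz77}}.
\end{fact}

Let $G_p$ be a decomposition group at~$p$, with inertia group $\Ip$ and
arithmetic Frobenius~$\Frob_p$. Let $\Phi_p(X)$ be the component group at $p$ of
an abelian variety~$X$. For $q\ne p$, reduction identifies $X[q^\infty]^{\Ip}$
with the $q$-primary torsion in the special fiber of the N\'eron model, and
$(T_qX)^{\Ip}\otimes\Q_q/\Z_q$ with the part in the identity
component~\cite[\S1]{ST68}.

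\begin{fact}[{\cite{Car86}}]\label{fact:local}
Let $g$ be a newform of level~$N$, let $p\mid N$, and let $V_\lambda$ be the
two-dimensional representation in the Tate module of $A_g$ at a prime
$\lambda\nmid p$ of~$F_g$. If $p^2\mid N$, then $a_p(g)=0$ and
$V_\lambda^{\Ip}=0$. If $p\,\|\,N$, then $a_p(g)=-w_p(g)$, the space
$V_\lambda^{\Ip}$ is a line on which $\Frob_p$ acts as $p\,a_p(g)$, and the
quotient is unramified with $\Frob_p$ acting as~$a_p(g)$.
\end{fact}

\begin{fact}\label{fact:phi}
{\rm(a)} If $N$ is prime, then the order of $\Phi_N(J)$ is the numerator of
$(N-1)/12$ {\rm\cite[Appendix]{Maz77}}.

\noindent{\rm(b)} If $p\,\|\,N$ or $p>3$, then $T_\ell$ acts on $\Phi_p(J)$ as
$1+\ell$ for every prime $\ell\nmid N$ {\rm(\cite[Thm.~3.12]{Rib90},
\cite{Edi91})}.
\end{fact}

Part~(b) is used only for refinement~(i) of Theorem~\ref{thm:general}.

\begin{fact}[Raynaud; {\cite[\S7.5, Thm.~4]{BLR90}}]\label{fact:exact}
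For $q$ odd, a short exact sequence of abelian varieties over $\Q_q$ with good
reduction extends to a short exact sequence of abelian schemes over~$\Z_q$.
\end{fact}

\section{Relating the factor to congruences}\label{sec:cong}

In this section we determine the maximal ideals in the support of~$\Delta$. A
subscript $\m$ denotes localization. Thus $S_\m$ is the sum of the generalized
eigenspaces of the eigenforms $g$ with $I_g\subseteq\m$.

\begin{lem}\label{lem:Ie}
We have $(I_e)_\m\neq0$ if and only if $L(g,1)=0$ for some eigenform $g$ with
$I_g\subseteq\m$.
\end{lem}

\begin{proof}
The map $\T_\m\otimes\C\to H^+_\m\otimes\C$ given by $t\mapsto te$ has kernel
$(I_e)_\m\otimes\C$. Both spaces are dual to~$S_\m$. So the kernel is non-zero
exactly when the map is not onto, that is, when
$\{h\in S_\m:\langle\T e,h\rangle=0\}$ is non-zero. This subspace is
$\T$-stable, so it is non-zero exactly when it contains an eigenform. An
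eigenform $g\in S_\m$ belongs to it exactly when $L(g,1)=0$.
\end{proof}

\begin{prop}\label{prop:supp}
If $\Delta_\m\ne0$, then $\m\supseteq I_f+I_g$ for an eigenform $g$ with
$L(g,1)=0$. The converse holds if $\m$ has odd residue characteristic and
$\dim_{\T/\m}J[\m]=2$.
\end{prop}

\begin{proof}
Since $H^+/K^+$ is a faithful $\T/I_f$-module, $K^+_\m$ is a proper submodule of
$H^+_\m$ exactly when $\m\supseteq I_f$. Since $H^+$ is faithful, $H^+[I_e]_\m$
is a proper submodule exactly when $(I_e)_\m\neq0$. By Lemma~\ref{lem:Ie}, the
condition on $\m$ therefore says that both submodules are proper. On the other
hand, $\Delta_\m\neq0$ says that their sum is proper. This gives the first
claim.

For the converse it suffices to show that $H^+_\m$ is cyclic, since a non-zero
cyclic module over a local ring has a unique maximal submodule. The Weil
pairing, twisted by the Atkin-Lehner involution~$W_N$, makes $H/\m H$ dual
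to~$J[\m]$. Hence
\[
H/\m H=H^+/\m H^+\oplus H^-/\m H^-
\]
has dimension two. Both summands are non-zero by faithfulness, so each has
dimension one. Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}(i)]
The prime $q$ divides $|\Delta|$ if and only if $\Delta_\m\ne0$ for some $\m$
containing~$q$. Apply Proposition~\ref{prop:supp} and Fact~\ref{fact:mult}(b).
\end{proof}

\section{Visibility: relating rational points to the Shafarevich-Tate group}
\label{sec:vis}

In this section and the next, $\m\supseteq I_f$ is a maximal ideal of residue
characteristic $q\nmid2N$ such that $\rho_\m$ is irreducible. Put
\[
A=B_f=A_f^\vee,\qquad V=J[\m],\qquad D=J[\m^\infty].
\]
By Fact~\ref{fact:mult}(a), $V\cong\rho_\m$. Submodules and subquotients of $D$
are understood to be stable under both $\T$ and the Galois group of~$\Q$.

\begin{lem}\label{lem:V}
{\rm(a)} If $I_g\subseteq\m$, then $V\subseteq B_g$. In particular
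$V\subseteq A$.

\noindent{\rm(b)} The module $V$ embeds in $A_f$.

\noindent{\rm(c)} The natural map $H^1(\Q,V)\to H^1(\Q,D)[\m]$ is an
isomorphism.
\end{lem}

\begin{proof}
Part (a) holds because $B_g[\m]$ is a non-zero submodule of the simple
module~$V$.

Choose generators $t_1,\dots,t_n$ of~$\m$. The map $\varphi=(t_i):D\to D^n$ has
kernel $V$ and embeds $D[\m^{j+1}]/V$ in $D[\m^j]^n$. By induction on~$j$, every
simple subquotient of $D$ is isomorphic to~$V$. As $A_f[\m^\infty]$ is a
non-zero quotient of~$D$, this proves~(b). It also shows that $\varphi(D)$ and
$D^n/\varphi(D)$ have no non-zero Galois invariants. Therefore
\[
0\to H^1(\Q,V)\to H^1(\Q,D)\to H^1(\Q,\varphi(D))
\]
is exact and its last term injects into $H^1(\Q,D)^n$. This is~(c).
\end{proof}

\begin{lem}\label{lem:good}
For $p\nmid N$, the map $H^1(\Q_p,A)\to H^1(\Q_p,J)$ is injective on
$q$-torsion.
\end{lem}

\begin{proof}
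Its kernel is the cokernel of $J(\Q_p)\to C(\Q_p)$, where $C=J/A$.

Suppose $p=q$. By Fact~\ref{fact:exact}, the fiber over a point of $C(\Q_q)$
extends to a torsor under an abelian scheme over~$\Z_q$. This torsor has a point
by Lang's theorem and Hensel's lemma, so the cokernel is zero.

Suppose $p\ne q$. The kernels of reduction are pro-$p$ groups, so the $q$-part
of the cokernel is the cokernel of $J(\Q_p)[q^\infty]\to C(\Q_p)[q^\infty]$.
Apply the snake lemma to $\Frob_p-1$ on the exact sequence of unramified modules
$0\to A[q^\infty]\to J[q^\infty]\to C[q^\infty]\to0$. The cokernel vanishes
because $\Frob_p-1$, being an isogeny of $A_{\F_p}$, is surjective
on~$A[q^\infty]$.
\end{proof}

\begin{prop}\label{prop:vis}
Suppose that $V^{G_p}=0$ for all $p\mid N$. Then
\[
P=(J(\Q)\otimes\Q/\Z)[\m]
\]
embeds in $\Sha(A)$, and $q^{r_g}$ divides $|\Sha(A_f)|$ for every eigenform $g$
with $I_g\subseteq\m$.
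\end{prop}

\begin{proof}
The Kummer sequence of $J$ embeds $P$ in $H^1(\Q,D)[\m]=H^1(\Q,V)$. The map
$H^1(\Q,V)\to H^1(\Q,A[\m^\infty])$ is injective, because the injection into
$H^1(\Q,D)$ factors through it. The map $H^1(\Q,A[\m^\infty])\to H^1(\Q,A)$ is
injective, because $A(\Q)\otimes\Q/\Z=0$. We obtain injections
\[
P\hookrightarrow H^1(\Q,V)\hookrightarrow H^1(\Q,A),
\]
and by construction the image of $P$ dies in $H^1(\Q,J)$.

This image is locally trivial at the real place since $q$ is odd, and at
$p\nmid N$ by Lemma~\ref{lem:good}. Let $p\mid N$. The determinant of $V$ is
cyclotomic, so $V$ is its own Cartier dual. Since $p\ne q$, the local Euler
characteristic formula and local duality \cite[I.2.8, I.2.3]{Mil06} give
\[
|H^1(\Q_p,V)|=|H^0(\Q_p,V)|\cdot|H^2(\Q_p,V)|=|V^{G_p}|^2=1 .
\]
Thus $P$ embeds in $\Sha(A)$, which has the same order as $\Sha(A_f)$ by the
Cassels-Tate pairing.

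Finally, $P$ is Pontryagin dual to $Y/\m Y$, where $Y=\Hom(J(\Q),\Z)$.
Restriction maps $Y_\m\otimes\Q$ onto $\Hom(B_g(\Q),\Q)$, which has dimension
$r_g$ over~$F_g$. So $Y_\m$ needs at least $r_g$ generators, and
$\dim_{\T/\m}P\ge r_g$ by Nakayama's lemma.
\end{proof}

\section{Relating local points to the component groups}\label{sec:comp}

It remains to examine the hypothesis of Proposition~\ref{prop:vis}. Call $\m$
\emph{purely new} if every eigenform $g$ with $I_g\subseteq\m$ is a newform of
level~$N$.

\begin{lem}\label{lem:bad}
Let $p\mid N$, and if $p\,\|\,N$, suppose that $p\not\equiv-w_p\pmod q$. Then
the $\T$-module $V^{G_p}$ embeds in $\Phi_p(A_f)(\F_p)$. If $\m$ is purely new,
then it also embeds in $\Phi_p(J)(\F_p)$.
\end{lem}

\begin{proof}
Let $X$ be $A_f$ or $J$ respectively, and view $V$ inside $X$, using
Lemma~\ref{lem:V}(b) in the first case. In both cases $(T_qX)_\m\otimes\Q$ is a
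sum of representations attached to newforms of level~$N$. By
Fact~\ref{fact:local}, $\Frob_p$ acts on its inertia invariants as~$pU_p$. So if
$x\in V^{G_p}$ reduces into the identity component, then
\[
x=\Frob_p\,x=p\,a_p(f)\,x .
\]
Here $a_p(f)$ is $-w_p$ or $0$ according as $p\,\|\,N$ or $p^2\mid N$. Hence
$p\,a_p(f)\not\equiv1\pmod q$, and $x=0$.
\end{proof}

In the proofs below, we use Proposition~\ref{prop:supp} to choose a maximal
ideal $\m\ni q$ and an eigenform $g$ with $\m\supseteq I_f+I_g$ and $L(g,1)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:prime}(ii)]
The prime $q$ is odd, and $\rho_\m$ is irreducible by Fact~\ref{fact:mult}(b).
There are no oldforms, so $\m$ is purely new. Since $L(f,1)\ne0$, we have
$w_N=-1$. As $q\nmid N-1$, Lemma~\ref{lem:bad} and Fact~\ref{fact:phi}(a) give
$V^{G_N}=0$. By Proposition~\ref{prop:vis}, it suffices to show that $r_g\geq2$.

The involution $W_N$ acts by a sign on each of $B_f$ and~$B_g$, and both contain
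the non-zero group $V$ of odd order. So the signs agree. Hence the $L$-function
of every conjugate of $g$ vanishes at $s=1$ to even order, and this order is
positive. The rank conjecture gives
$\operatorname{rank}A_g(\Q)\ge2[F_g:\Q]$, that is, $r_g\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Hypothesis (c), applied to $g_0$, gives $r_g\ge1$. If $q$ divides none of the
$c_p(A_f)$, then $V^{G_p}=0$ for all $p\mid N$ by Lemma~\ref{lem:bad}, and $q$
divides $|\Sha(A_f)|$ by Proposition~\ref{prop:vis}. This proves the main
assertion.

(i) Here $\m$ is purely new. We claim that $V^{G_p}=0$ for all $p\mid N$. If
$p\,\|\,N$ or $p>3$, then $\Phi_p(J)[\m]=0$ by Fact~\ref{fact:phi}(b) and the
irreducibility of~$\rho_\m$, so the claim follows from Lemma~\ref{lem:bad}.

Otherwise $p^2\mid N$ and $p\le3$, so $q\nmid p^2-1$. Suppose that
$V^{\Ip}\ne0$. Then $\Ip$ acts unipotently on~$V$, as its determinant is
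trivial. On a lift $V_\lambda$ of $V$ attached to~$f$, it therefore acts through
a pro-$q$ group. This group is topologically generated by an element $\tau$ that
is conjugate to~$\tau^p$. The eigenvalues $\zeta^{\pm1}$ of $\tau$ reduce to $1$
and satisfy $\zeta^{p^2-1}=1$, so $\zeta=1$. Then $V_\lambda^{\Ip}\ne0$,
contrary to Fact~\ref{fact:local}.

By the claim, $q^{r_g}$ divides $|\Sha(A_f)|$. Since $g$ is new of level~$N$,
the argument with $W_N$ in the preceding proof shows that $g$ and its conjugates
have even analytic rank. Either conjecture then gives $r_g\ge2$.

(ii) Take instead for $\m$ the maximal ideal of the given congruence. Then $V$
is unramified at~$p$, and $a_p(f)=1$ is an eigenvalue of $\Frob_p$ on $V$ by
Fact~\ref{fact:local}. So $V^{G_p}\ne0$, and $q$ divides $c_p(A_f)$ by
Lemma~\ref{lem:bad}.
\end{proof}

\section{Appendix: the factor and the special $L$-value}

For completeness, we give a condensed form of the computation
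in~\cite[\S\S2--3]{Aga10}. Let $\Omega$ be the N\'eron volume of $A_f(\R)$. The
order of $\Sha(A_f)$ predicted by Birch and Swinnerton-Dyer is
\[
|\Sha(A_f)|_{\rm an}=\frac{L(A_f,1)}{\Omega}\cdot
\frac{|A_f(\Q)|\cdot|A_f^\vee(\Q)|}{\prod_{p\mid N}c_p(A_f)} .
\]
Let $\Im=\{t\in\T:te\in H\}$. This is the annihilator of $(0)-(\infty)\in J$,
and $\Im e\subseteq H^+[I_e]$.

\begin{prop}\label{prop:L}
Let $q$ be an odd prime with $q^2\nmid N$. Up to a $q$-adic unit,
\[
\frac{L(A_f,1)}{\Omega}=[\pi H^+:\pi\T e]
=|\Delta|\cdot\frac{[\pi(H^+[I_e]):\pi\Im e]}{[\pi\T e:\pi\Im e]},
\]
where brackets denote the index of commensurable lattices. If $N$ is prime, then
up to a $q$-adic unit,
$|\Sha(A_f)|_{\rm an}=|\Delta|\cdot[\pi(H^+[I_e]):\pi\Im e]$.
\end{prop}

\begin{proof}
The ring $R=\T/I_f$ is the $\Z$-dual of $S_2(\Gamma_0(N),\Z)[I_f]$. So
integration identifies $H_1(A_f,\R)^+$ with $R\otimes\R=\prod_\sigma\R$, and it
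sends $\pi e$ to $(L(f^\sigma,1))_\sigma$. Give $R$ covolume one. Then
$\pi\T e=R\,\pi e$ has covolume $|L(A_f,1)|$. The lattice $H_1(A_f,\Z)^+$ has
covolume $\Omega/(c\,c_\infty)$, where $c$ is the Manin constant and $c_\infty$
is the number of components of $A_f(\R)$. Now $c$ is an integer whose odd prime
divisors $p$ satisfy $p^2\mid N$~\cite{ARS06}, while $c_\infty$ and
$[H_1(A_f,\Z)^+:\pi H^+]$ are powers of~$2$. This gives the first equality. The
second holds because $\Delta=\pi H^+/\pi(H^+[I_e])$.

Let $N$ be prime. By~\cite{Eme03}, we have
$c_N(A_f)=|A_f^\vee(\Q)|=|A_f(\Q)|$, and $A_f(\Q)$ is generated by the image of
$(0)-(\infty)$. Thus $A_f(\Q)\cong\pi\T e/(\pi\T e\cap\pi H)$. At each
$\m\ni q$, either $\Im_\m=\T_\m$ or $(\Im e)_\m=H^+_\m$
\cite[II.18.10]{Maz77}. In both cases $(\pi\T e\cap\pi H)_\m=(\pi\Im e)_\m$. So
$|A_f(\Q)|$ and $[\pi\T e:\pi\Im e]$ have the same $q$-part, and the last claim
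follows.
\end{proof}

This also recovers~\cite[Thm.~1.3]{Aga10}. Indeed, let $N$ be prime, and let $f$
be congruent, modulo a prime over an odd prime~$q$, to a newform $g$ of level $N$
with $A_g(\Q)$ infinite. Then $L(g,1)=0$ by~\cite{KL89}, so $q$ divides
$|\Sha(A_f)|_{\rm an}$ by Theorem~\ref{thm:prime}(i) and
Proposition~\ref{prop:L}.

\begin{rmk}
As a byproduct, \cite[Prop.~1.5, Cor.~5.6]{Aga10} also state that a congruence
forces divisibility at composite level, for odd $q$ with $q^2\nmid N$.
Proposition~\ref{prop:supp} gives the divisibility of $|\Delta|$ wherever
multiplicity one holds, and we make no claim about these statements where it
fails. They play no part in Theorems~\ref{thm:prime} and~\ref{thm:general}.
\end{rmk}

\end{document}
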